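# Determinacy and supercompactness of ω₁ in the Chang model over the universally Baire sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** After the Levy collapse of a supercompact cardinal, the Chang model over the universally Baire sets, expanded by all club filters, satisfies AD_ℝ and "ω₁ is supercompact". This proves a conjecture of Müller and Sargsyan. Given a proper class of Woodin limits of Woodin cardinals, we also prove that the theory of this model cannot be changed by set forcing once a supercompact cardinal has been suitably collapsed. Both results come from an analysis of the stationary tower at one Woodin limit of Woodin cardinals. No inner model theory is used.

## 1. Introduction

We say that ω₁ is *supercompact* if every P_{ω₁}(A) carries a normal, fine, countably complete ultrafilter. Ikegami and Trang [IT] discuss two models of this statement. In Takeuti's model V(ℝ\*), obtained by collapsing a supercompact cardinal, AD fails. In Woodin's generalized Chang model, AD holds. They prove that if ω₁ is supercompact, then AD⁺ implies AD_ℝ.

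Later work has sought a model like Woodin's that also contains all universally Baire (uB) sets. Write Γ^∞ for the class of uB sets, and WLW for "Woodin limit of Woodin cardinals". The best previous results known to me are these.

* Woodin proved from a proper class of WLWs that L(Ord^ω), expanded by the club filters, satisfies AD⁺ and "ω₁ is supercompact" (see [GMS, Theorem 1.3]).
* Woodin's Sealing Theorem [La, 3.4.17] gives generic absoluteness for L(Γ^∞,ℝ). Müller and Sargsyan [MS] extended it to the uB-powerset of Γ^∞ and, from a form of hugeness, to the club filter on P_{ω₁}(Γ^∞). These constructions do not add Ord^ω.
* Over hod mice, Sargsyan [Sa] and Gappo, Müller and Sargsyan [GMS] added ω-sequences and club filters below a certain ordinal to the derived model.
* Also using hod mice, Blue, Larson and Sargsyan [BLS] showed that AD_ℝ + "Θ is regular" + "ω₁ is supercompact" is weaker than a WLW. This refutes part of [IT, Conjecture 1].

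These papers pose three problems. Here μ⃗ denotes the sequence of club filters on the sets P_{ω₁}(α) in [MS], and on the sets P_{ω₁}(α^ω) in [GMS].

**(P1)** [MS, §1.6, conjecture.] Suppose κ is supercompact and there is a proper class of Woodin cardinals. Then L(Ord^ω,Γ^∞,ℝ)[μ⃗] ⊨ AD⁺ after forcing with Col(ω,<κ).

**(P2)** [MS, the stated goal.] Show that, after collapsing large cardinals, the theory of L(Ord^ω,Γ^∞,ℝ)[μ⃗] cannot be changed by forcing.

**(P3)** [GMS, Conjecture 1.4.] Let L(Γ\*,ℝ\*) be the derived model at a WLW. Then L(Ord^ω,Γ\*,ℝ\*) and L(Ord^ω,Γ\*,ℝ\*)[μ⃗] satisfy AD_ℝ + "Θ is regular", and ω₁ is supercompact in the latter.

### The model

We work in ZFC. Let 𝒞(A,Z) mean that Z ⊆ P_{ω₁}(A) contains a club. For Γ ⊆ P(ℝ), let N₀(Γ) be the transitive closure of {ℝ,Γ}. Take unions at limits, and put

N_{α+1}(Γ) = Def(N_α(Γ), ∈, 𝒞) ∪ P_{ω₁}(N_α(Γ)).

By the usual reflection argument, N(Γ) = ⋃_α N_α(Γ) is an inner model of ZF in the language with 𝒞. It is closed under countable sequences. Both versions of L(Ord^ω,Γ,ℝ)[μ⃗] are uniformly definable inner models of (N(Γ),∈,𝒞,Γ).

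Call level α *good* if there are no A,Z ∈ N_α(Γ) with Z stationary and co-stationary in P_{ω₁}(A). Stationarity is computed in the ambient ZFC universe. Let T be the theory

ZF + DC + AD⁺ + AD_ℝ + "ω₁ is supercompact".

**Theorem A.** Let δ be a WLW, let g ⊆ Col(ω,<δ) be generic, and let L(Γ\*,ℝ\*) be the derived model. The following hold in V[g].

1. The sets of reals of L(Ord^ω,Γ\*,ℝ\*) are exactly Γ\*, and this model satisfies AD⁺ + AD_ℝ.
2. For some θ, all levels of N(Γ\*) below θ are good, N_θ(Γ\*) ⊨ T, and P(ℝ) ∩ N_θ(Γ\*) = Γ\*.
3. If V_δ ≺_{Σ₂} V, then all levels are good, N(Γ\*) ⊨ T, and P(ℝ) ∩ N(Γ\*) = Γ\*. This applies whenever δ is supercompact.

**Theorem B.** Suppose κ is supercompact and there is a proper class of WLWs. Collapse 2^{2^κ} to be countable. The following hold in every further set-generic extension.

1. All levels of N(Γ^∞) are good, N(Γ^∞) ⊨ T, and P(ℝ) ∩ N(Γ^∞) = Γ^∞.
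2. Set forcing cannot change the theory of (N(Γ^∞),∈,𝒞,Γ^∞). Real parameters are allowed, and so are uB parameters under their canonical interpretations.

Theorem A(3) proves (P1), with a stronger conclusion (Corollary 12). In particular, Takeuti's model has an inner model of T that contains its derived model and all its countable sequences of ordinals. Theorem B solves (P2) under the stated hypothesis.

Theorem A settles (P3) only in part. I do not prove that Θ is regular, and the proper class model with club filters needs the extra assumption in (3). Theorem B asserts elementary equivalence, not the existence of embeddings between arbitrary extensions. Conjectures 2 and 3 of [IT] are not addressed.

### The method

Let j be the countable stationary tower embedding at δ. Call a set x *tame* if j(x) can lie in the symmetric extension V(ℝ\*). We prove three things:

* A stationary, co-stationary set is never tame.
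* Tame sets of reals are <δ-uB.
* The club filters of the tower extension, restricted to V(ℝ\*), are definable in V(ℝ\*).

An induction then shows that the levels of N(Γ) are tame and good whenever Γ is tame.

Comparing the tower with the Levy collapse is Woodin's method for the Chang model [La, §3.1]. Proposition 7 is a localized form of his tree production argument, and Lemma 11 comes from his proof of the derived model theorem [St]. End-extension of countable models by normal measures is a standard technique.

## 2. Preliminaries

The notation V_α and H_χ refers to the ground model, and χ is always a sufficiently large regular cardinal. Reals are subsets of ω.

The tower ℚ_{<δ} consists of the stationary sets a ⊆ P_{ω₁}(⋃a) in V_δ. We have b ≤ a if ⋃a ⊆ ⋃b and X ∩ ⋃a ∈ a for all X ∈ b.

**Fact 1** (Woodin; [La, §§2.5, 2.7]). Let δ be Woodin and let G ⊆ ℚ = ℚ_{<δ} be generic.

(a) There is an elementary j: V → M ⊆ V[G], where M is transitive and closed under countable sequences in V[G], and j(ω₁) = δ = ω₁^{V[G]}. For a ∈ ℚ, we have a ∈ G iff j″⋃a ∈ j(a). Every element of M has the form j(f)(j″u), where u ∈ V_δ and f ∈ V has domain P_{ω₁}(u).

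(b) For dense D ⊆ ℚ, let E(D) be the set of inaccessible ε < δ such that D ∩ V_ε is semiproper. Then E(D) is unbounded in δ. Suppose ε ∈ E(D), X ≺ H_χ is countable, D,ε ∈ X, and β ∈ X ∩ ε. Then there are a countable X′ ≺ H_χ and d ∈ X′ ∩ D ∩ V_ε such that

X ⊆ X′,  X′ ∩ V_β = X ∩ V_β,  X′ ∩ ⋃d ∈ d.

(c) If δ is a WLW, then G_ε = G ∩ ℚ_{<ε} is generic for unboundedly many Woodin ε < δ. For such ε, the embedding j_ε: V → M_ε satisfies j = k_ε ∘ j_ε, where k_ε(j_ε(f)(j_ε″u)) = j(f)(j″u). In particular, every real of V[G] belongs to some V[G_ε].

A set of reals τ is *γ-Solovay over W* if, in some generic extension, there is a W-generic H ⊆ Col(ω,<γ) with τ = ⋃_{β<γ} ℝ ∩ W[H↾β].

**Fact 2** ([La, Lemma 3.1.5]). Let γ be a strong limit cardinal of W ⊨ ZFC, and let τ be a set of reals in a generic extension of W. Then τ is γ-Solovay over W provided that:

* every x ∈ τ lies in an extension of W by a poset of size <γ;
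* ℝ ∩ W[x₁,…,x_n] ⊆ τ for all x₁,…,x_n ∈ τ;
* γ = sup{ω₁^{W[x]} : x ∈ τ}.

A set B is *<δ-uB* if for each λ < δ there are trees projecting to B and to its complement, whose projections remain complementary after forcing with Col(ω,λ).

**Fact 3** (Martin, Solovay, Steel, Woodin; see [La, §3.3], [St]). Let δ be an inaccessible limit of Woodin cardinals.

(a) A set B is <δ-uB iff it is η-homogeneously Suslin for all η < δ. Being η-homogeneously Suslin means that there is a system ⟨ν_s : s ∈ 2^{<ω}⟩ of η-complete measures such that y ∈ B iff the tower ν_y = ⟨ν_{y↾n} : n < ω⟩ is countably complete. The same system defines the canonical interpretation of B after forcing of size <η. A tower is countably complete iff its direct limit ultrapower is well-founded.

(b) The class Hom_{<δ} of these sets is closed under Boolean operations and continuous preimages. Its members are determined, so Wadge's lemma and well-foundedness of the Wadge order apply to it. If B ∈ Hom_{<δ}, then L_δ(B,ℝ) ⊨ AD⁺.

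**From now on δ is a WLW, and ℚ, G, j, M are as in Fact 1.**

A *small extension* is an extension of V by a poset of size <δ. A *δ-extension* is an extension V[K] by a poset of size δ in which δ = ω₁ and every real lies in a small extension. Both V[G] and the Levy collapse extensions are δ-extensions.

Given a δ-extension, let ℝ\* be its set of reals and let V(ℝ\*) = ⋃_β L(V_β ∪ ℝ\*). We use a predicate for V in this model; ZF holds in the expanded language. Every element is definable from a member of V and a real. Every nonempty set is, in V(ℝ\*), a surjective image of some λ × ℝ\*.

If B is <δ-uB in a small extension contained in V[K], write B\* ⊆ ℝ\* for its canonical interpretation. Then Γ\* is the set of all such B\*.

**Lemma 4.** Let V[K] be a δ-extension and r ∈ ℝ\*.

(a) V(ℝ\*) is closed under countable sequences in V[K]. Every nonempty A ∈ V(ℝ\*) of size at most δ in V[K] is a surjective image of ℝ\* in V(ℝ\*).

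(b) ℝ\* is δ-Solovay over each small extension W ⊆ V[K]. Truth in V(ℝ\*) about parameters in W is decided over W by the empty condition of Col(ω,<δ). In particular, every set of ordinals in V(ℝ\*) lies in a small extension.

(c) Suppose Y ≺ H_χ^{V[K]} is countable, r,V_δ ∈ Y, and γ = Y ∩ δ. Then Y ∩ V_δ = V_γ, and Y ∩ ℝ\* is γ-Solovay over V[r].

(d) For each formula ψ and p ∈ V there is S ⊆ δ in V[r] with the following property. For all γ < δ and all countable τ that are γ-Solovay over V[r],

V(ℝ\*) ⊨ ψ(p,r,γ,τ)  iff  γ ∈ S.

(e) Every stationary subset of δ in V[r] contains a stationary set of V. Every club in V[r] contains a club of V.

*Proof.* (a) A set of at most δ ordinals in V[K] is covered by a set of size δ in V. Since δ = ω₁, a countable sequence of ordinals is therefore a ground model function composed with a bounded sequence in δ. The latter is coded by a real. Both assertions follow by choosing preimages under a surjection from some λ × ℝ\*.

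Parts (b) and (c) follow from Fact 2, using homogeneity of the collapse for (b) and elementarity for (c).

(d) Put W = V[r]. Both τ and P(γ)^W are countable. By Σ¹₁ absoluteness, V[K] contains a W-generic H₀ ⊆ Col(ω,<γ) that produces τ. By (b), the truth of ψ is expressed by a forcing statement over W[H₀] about p, r, γ and τ. The canonical name for τ is invariant under coordinatewise automorphisms of Col(ω,<γ). So the empty condition decides this statement, and these decisions define S in W.

(e) A subset of δ in V[r] is a union of fewer than δ sets from V. The assertion about clubs follows from the δ-chain condition. ∎

By (b), there is a V-generic H ⊆ Col(ω,<δ), in some further extension, such that V[H] and V[G] have the same reals. **Fix such an H.** The two extensions have the same V(ℝ\*) and the same Γ\*.

## 3. The splitting lemma

For nonempty A ∈ V_δ and γ < δ, put

A_γ^G = { j(f)(j″u) : u,f ∈ V_γ and f: P_{ω₁}(u) → A }.

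In V[G] these sets form a continuous increasing chain of countable sets with union j(A).

Let 𝒟_γ be the family of dense D ⊆ ℚ in V such that E(D) ∩ γ is unbounded in γ. Call G *γ-generic* if G ∩ D ∩ V_γ ≠ ∅ for all D ∈ 𝒟_γ. We will use the following observation.

(∗) Suppose δ ∈ P ≺ H_χ and P ∩ V_δ = V_γ. Then every dense D ∈ P belongs to 𝒟_γ, so a γ-generic filter meets D inside P. This does not require P ∈ V.

**Lemma 5.** In V, let A ∈ V_δ be nonempty, let Z ⊆ P_{ω₁}(A) be stationary, and let S ⊆ δ be stationary. Then

{ γ ∈ S : G is γ-generic and A_γ^G ∈ j(Z) }

is stationary in V[G].

*Proof.* Suppose a forces that Ċ is club in δ. Choose P ≺ H_χ containing a, Ċ, A and δ, with P ∩ V_δ = V_γ for some γ ∈ S. By (∗), every γ-generic filter containing a makes Ċ unbounded in γ, and so puts γ into Ċ. By elementarity, γ is a limit of measurable cardinals.

For countable X, let

val(X) = { f(X ∩ u) : u,f ∈ X ∩ V_γ and f: P_{ω₁}(u) → A }.

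Let b be the set of countable X ⊆ V_{γ+1} such that:

1. X ∩ ⋃a ∈ a;
2. whenever D ∈ 𝒟_γ and D ∩ V_γ ∈ X, some d ∈ X ∩ D ∩ V_γ satisfies X ∩ ⋃d ∈ d;
3. val(X) ∈ Z.

Suppose b is stationary. Then b ≤ a. If b ∈ G, then j″V_{γ+1} ∈ j(b). Clause 2 then says that G is γ-generic, and clause 3 says that A_γ^G ∈ j(Z). So it suffices to show that b is stationary.

Fix F: V_{γ+1}^{<ω} → V_{γ+1}. Choose a countable X₀ ≺ H_χ containing F, a, A, γ and δ, with X₀ ∩ ⋃a ∈ a. Take χ′ much larger than χ. Since Z is stationary, there is a countable X\* ≺ H_{χ′} with

X₀, H_χ ∈ X\*  and  X\* ∩ A ∈ Z.

We build an increasing chain of countable X_n ≺ H_χ, each an element of X\*. We also choose nondecreasing ordinals β_n ∈ X_n ∩ γ so that

X_{n+1} ∩ V_{β_n} = X_n ∩ V_{β_n}.

Start with β₀ above the ranks of a and A. Each step performs one of three tasks.

*Raising the bound.* Given β ∈ X_n ∩ γ, let X_{n+1} = X_n and β_{n+1} = max(β,β_n).

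*Meeting a dense set.* Suppose D ∈ 𝒟_γ and D ∩ V_γ ∈ X_n. By elementarity we may assume D ∈ X_n, without changing D ∩ V_γ. Choose ε ∈ X_n ∩ E(D) with β_n < ε < γ. Obtain X_{n+1} from Fact 1(b), and put β_{n+1} = ε.

*Coding an element s ∈ X\* ∩ A.* In X_n choose a measurable μ with β_n < μ < γ and a normal measure U on μ. Also choose in X_n a function

c: {ξ < μ : cf ξ = ω} → A

whose fibers are all stationary. We find X_{n+1} with c(sup(X_{n+1} ∩ μ)) = s, and put β_{n+1} = μ.

Recall that if X ≺ H_χ is countable, U ∈ X and ζ ∈ ⋂(U ∩ X), then

X[ζ] = { h(ζ) : h ∈ X is a function on μ }

is an elementary submodel of H_χ containing X ∪ {ζ}. It adds nothing to X ∩ V_β for β ∈ X ∩ μ, because a function into V_β is constant on a set in U.

Take Y ≺ H_{χ′} containing X_n and H_χ, such that Y ∩ μ is an ordinal ξ ∈ c⁻¹(s). Starting from X_n, apply the operation X ↦ X[ζ] ω times, using ordinals ζ ∈ Y that are cofinal in ξ. Each finite stage is a countable element of Y, so its intersection with μ is contained in ξ. The union is the required X_{n+1}.

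In each task the parameters belong to X\*. By elementarity we can therefore choose X_{n+1} ∈ X\*. By bookkeeping we perform every task that arises, and we code every s ∈ X\* ∩ A.

Let X = ⋃_n X_n. Then X ∩ V_{β_n} = X_n ∩ V_{β_n} for all n, which gives clauses 1 and 2.

Suppose u,f ∈ X ∩ V_γ and f: P_{ω₁}(u) → A. For large n we have f(X ∩ u) = f(X_n ∩ u) ∈ X\*. Hence val(X) ⊆ X\* ∩ A.

Conversely, each s ∈ X\* ∩ A equals c(sup(X ∩ μ)) for the μ and c used to code it. The function x ↦ c(sup x) on P_{ω₁}(μ), given a default value from X₀ ∩ A where undefined, belongs to X ∩ V_γ. So val(X) = X\* ∩ A ∈ Z.

Thus X ∩ V_{γ+1} belongs to b and is closed under F. ∎

## 4. Tame sets

Call x ∈ V_δ *δ-tame* if some condition in ℚ forces j(x) ∈ V(ℝ\*).

**Proposition 6.** If A ∈ V_δ and Z is stationary and co-stationary in P_{ω₁}(A), then Z is not δ-tame.

*Proof.* Suppose j(Z) ∈ V(ℝ\*). Then j(A) = ⋃j(Z) belongs to V(ℝ\*), and it has size at most δ in V[G]. By Lemma 4(a), there is a surjection e: ℝ\* → j(A) in V(ℝ\*). Choose p ∈ V and a real r from which e and j(Z) are definable there.

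For club many γ in V[G], the set ℝ_γ^G is γ-Solovay over V[r] and e″ℝ_γ^G = A_γ^G. Apply Lemma 4(d) to the statement "e″τ ∈ j(Z)". We get S ∈ V[r] such that, for club many γ in V[G],

A_γ^G ∈ j(Z)  iff  γ ∈ S.

By Lemma 4(e), either S or δ∖S contains a stationary set S₀ of V. In the first case apply Lemma 5 to S₀ and the complement of Z. In the second case apply it to S₀ and Z. Either way the displayed equivalence fails on a stationary set, a contradiction. ∎

**Proposition 7.** A set B ⊆ ℝ is δ-tame iff it is <δ-uB. In that case every condition forces j(B) = B\*.

*Proof.* Suppose B is <δ-uB. Every real of V[G] is in the projection of a witnessing tree for B or of one for its complement. Each such tree embeds into its j-image. Hence j(B) = B\* ∈ V(ℝ\*).

Conversely, suppose B is δ-tame. Then there are a condition a with u = ⋃a, a function f: a → ℝ, a formula φ and p ∈ V such that a forces

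j(B) = { y : V(ℝ\*) ⊨ φ(y, p, j(f)(j″u)) }.

Fix λ < δ. Choose a Woodin ε < δ with a,λ ∈ V_ε. Put ℙ = Col(ω,ε) and U = V_{ε+ω}. We regard ℙ-names for reals as subsets of ω × ℙ, and write ẏ^h = {n : (n,q) ∈ ẏ for some q ∈ h}.

Let ρ₁ be the set of triples (q,ṙ,ẏ) such that q ∈ ℙ forces that Col(ω,<δ) forces "V(ℝ\*) ⊨ φ(ẏ,p,ṙ)". Define ρ₀ in the same way with ¬φ.

Let X ⊆ U be countable with X ∩ u ∈ a. Say that X *gives y the value i* if there are a filter h on ℙ ∩ X and a triple (q,ṙ,ẏ) ∈ X ∩ ρ_i such that:

* h meets every dense subset of ℙ that belongs to X;
* q ∈ h, ṙ^h = f(X ∩ u), and ẏ^h = y.

The value is *correct* if it is 1 for y ∈ B and 0 for y ∉ B.

*Claim.* The set b of those X that give some real an incorrect value is nonstationary.

Otherwise b ≤ a is a condition. Take G containing b. In M, the set j″U gives some y a value i that is incorrect for j(B). The witnessing filter is j″h₀ for a V-generic h₀ ⊆ ℙ in V[G]. By Lemma 4(b) applied to V[h₀], we have i = 1 iff V(ℝ\*) ⊨ φ(y,p,j(f)(j″u)). This holds iff y ∈ j(B), a contradiction. The claim follows.

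Fix F: U^{<ω} → U such that no member of b is closed under F. For x ∈ a and i < 2, let T_x^i be the tree of attempts to build a real y, an enumeration of an F-closed X ⊆ U with X ∩ u = x, and witnesses that X gives y the value i. Using a well-order of U, we regard it as a tree on 2 × Ord. This description of its projection holds in all outer models. By the claim, in V,

p[T_x^1] ⊆ B  and  p[T_x^0] ∩ B = ∅.

It remains to find one x for which the two projections cover the reals after forcing with Col(ω,λ).

Let G₁ ⊆ ℚ_{<ε} be generic with a ∈ G₁, and let j₁: V → M₁ be its embedding. Put x₁ = j₁″u and r = j₁(f)(x₁). Note that j₁(λ) < (ε⁺)^V. Let k ⊆ Col(ω,j₁(λ)) be V[G₁]-generic, and let y be a real of M₁[k].

The model V[G₁][k] is an extension of V by a poset of size ε. So in a further extension there is a V-generic h₀ ⊆ ℙ with r,y ∈ V[h₀]. We may assume that U is countable there. The set j₁″U is closed under j₁(F) and meets j₁(u) in x₁. The filter j₁″h₀ witnesses that it gives y a value, in the sense of the j₁-images of our parameters.

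Thus y is in the projection of j₁(T)_{x₁}^0 or of j₁(T)_{x₁}^1. By absoluteness of well-foundedness, this holds in M₁[k]. Since k can be chosen through any condition, M₁ satisfies that the collapse forces these two projections to cover the reals. Elementarity gives the required x ∈ a. ∎

## 5. The club filter in the symmetric extension

Work in V(ℝ\*), and let A be nonempty. Call Z ⊆ P_{ω₁}(A) *large* if there are a real r, a surjection e: λ × ℝ\* → A, a regular χ > λ,δ, and w ∈ H_χ such that

e″((P ∩ λ) × τ) ∈ Z

whenever the following hold for some γ < δ:

* P is countable, w ∈ P ≺ H_χ, and P ∩ V_δ = V_γ;
* τ is countable and γ-Solovay over V[r].

We do not require P ∈ V. For A = ∅, declare only {∅} large. Largeness is definable in (V(ℝ\*),∈,V).

**Proposition 8.** Let A,Z ∈ V(ℝ\*), with Z ⊆ P_{ω₁}(A).

(a) If Z is large, then it contains a club both in V[G] and in V[H].

(b) If Z contains a club in V[G], then it is large.

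*Proof.* Assume A is nonempty.

(a) In either extension, let Y be a countable elementary submodel of a large enough initial segment, containing V_δ, H_χ and the witnesses to largeness. By Lemma 4(a) and (c), the definition applies to P = Y ∩ H_χ and τ = Y ∩ ℝ\*. Their image under e is Y ∩ A, so Y ∩ A ∈ Z.

(b) Fix a surjection e: λ × ℝ\* → A in V(ℝ\*). In V[G], there is a finitary function F on the disjoint union λ ⊔ ℝ\* such that e″(c × τ) ∈ Z for every countable F-closed set c ⊔ τ. The pair (e,Z) is definable in V(ℝ\*) from some p ∈ V and some real r. Fix names Ḟ and ṙ, and a condition b ∈ G forcing that Ḟ has this property for the pair defined from p and ṙ.

Let ψ(γ,τ) say that in some generic extension there is a V-generic G′ ⊆ ℚ such that

b ∈ G′,  G′ is γ-generic,  ℝ ∩ V[G′] = ℝ\*,  ṙ^{G′} = r,  ℝ_γ^{G′} = τ.

This is a statement in V(ℝ\*) about γ, τ, r and parameters from V. Once ℝ\* and V_{δ+1} are collapsed, the existence of G′ is a Σ¹₁ assertion. Hence a witness in any outer model suffices.

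Let S ∈ V[r] be the set that Lemma 4(d) gives for ψ. If ℝ_γ^G is γ-Solovay over V[r] and G is γ-generic, then G itself witnesses γ ∈ S. The first condition holds on a club of V[G]. So by Lemma 5, S meets every stationary set of V. By Lemma 4(e), S contains a club C ∈ V.

We check that r, e and w = (δ,λ,Ḟ,b,C) witness largeness, for large χ. Let P, γ and τ be as in the definition. Since C ∈ P, we have γ ∈ C. Take G′ witnessing ψ(γ,τ).

Each member of (P ∩ λ) ⊔ τ has a ℚ-name in P. This is either a check name, or the canonical name for j(f)(j″u) with f,u ∈ V_γ. Fix finitely many such names. Consider the conditions that are incompatible with b, or that identify the value of Ḟ at these arguments as a specific ordinal or a specific real j(f′)(j″u′). They form a dense set belonging to P.

By (∗), G′ meets this set inside P. So the value is an ordinal in P, or a real represented by some f′,u′ ∈ P ∩ V_δ = V_γ. In the second case it belongs to ℝ_γ^{G′} = τ.

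Thus (P ∩ λ) ⊔ τ is closed under Ḟ^{G′}. It is countable in V(ℝ\*) ⊆ V[G′]. The parameters p and ṙ^{G′} = r define the same pair (e,Z) in the same model V(ℝ\*). Since b ∈ G′, it follows that e″((P ∩ λ) × τ) ∈ Z. ∎

**Lemma 9.** Let Γ ∈ M ∩ V(ℝ\*) be a set of sets of reals. Suppose that, in M, all levels of N(Γ) below α are good. Then

N_α(Γ)^M = N_α(Γ)^{V[H]} ∈ V(ℝ\*).

Moreover, the levels below α are good in V[H], and the club predicates of M and V[H] agree on them.

*Proof.* In V(ℝ\*), build a third hierarchy using largeness in place of 𝒞. We show by induction that all three hierarchies agree through stage α.

Suppose they agree at β < α, and let A,Z belong to that level, with Z ⊆ P_{ω₁}(A). In M, either Z or its complement contains the closure points of a finitary function. Since M is closed under countable sequences, that set contains a club in V[G]. By Proposition 8 it is large and contains a club in V[H], while its complement is not large.

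So the three predicates agree on level β, and this level is good in V[H]. By Fact 1(a) and Lemma 4(a), the three models also have the same countable subsets of it. Hence the hierarchies agree at β+1. Limit stages are immediate. ∎

## 6. The main theorems

**Theorem 10.** Let δ be a WLW and let Γ ⊆ P(ℝ) be δ-tame.

(a) All levels of N(Γ) below δ are good, every set of reals in N_δ(Γ) is <δ-uB, and N_δ(Γ) ⊨ T.

(b) Every set of reals in L(Ord^ω,Γ,ℝ) belongs to N_δ(Γ).

(c) If V_δ ≺_{Σ₂} V, then all levels are good, N(Γ) has the same sets of reals as N_δ(Γ), and N(Γ) ⊨ T.

*Proof.* (a) Take G with j(Γ) ∈ V(ℝ\*). Suppose α < δ and all levels below α are good. Then in M all levels of N(j(Γ)) below j(α) are good. Lemma 9 gives j(N_α(Γ)) ∈ V(ℝ\*). So every member of N_α(Γ) is δ-tame.

By Proposition 6, level α is good. By Proposition 7, its sets of reals are <δ-uB. This completes the induction.

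The set N_δ(Γ) is N(Γ) as computed in V_δ. So it satisfies ZF, and it satisfies DC because it is closed under countable sequences. For each A in it, the restriction of the club filter on P_{ω₁}(A) belongs to it. This filter is normal, fine and countably complete, and it is an ultrafilter by goodness. Hence ω₁ is supercompact in N_δ(Γ).

A model satisfies AD⁺ iff L(B,ℝ) does for each of its sets of reals B (see [La2]). So Fact 3(b) gives AD⁺. Then AD_ℝ follows from [IT, Theorem 4].

(b) Let B ∈ L_α(λ^ω,Γ,ℝ). Take an elementary submodel of H_χ of size 2^{2^{ℵ₀}} that is closed under countable sequences and contains α, λ and the transitive closure of {ℝ,Γ,B}. Collapsing it gives B ∈ L_{α′}(λ′^ω,Γ,ℝ) for some α′,λ′ < δ. This structure is contained in N_δ(Γ).

(c) The assertions "some level of N(Γ) is not good" and "B ∈ N(Γ)" are Σ₂, since they are verified in rank initial segments. So they reflect to V_δ, which gives the first two conclusions. The theory T follows as in (a). ∎

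The empty set is δ-tame. So a single WLW yields a transitive set model of T, by a proof that uses no hod mice.

To reach the derived model we need the following lemma of Woodin. We include its proof.

**Lemma 11.** Suppose ε < δ is Woodin, G_ε is generic, and B is <δ-uB in V[G_ε]. Then B ∈ M_ε and k_ε(B) = B\* ∈ j(Hom_{<δ}). In particular, Γ\* ⊆ j(Hom_{<δ}).

*Proof.* For each cardinal η with ε < η < δ, choose an η-complete homogeneity system for B in V[G_ε]. By the Lévy–Solovay theorem, its measures are generated by measures ν_s^η of V. Let B_η be the set defined in M by the system ⟨j(ν_s^η)⟩.

Suppose ε ≤ ε′ < η, where ε′ is Woodin and G_{ε′} is generic. Let y be a real of V[G_{ε′}]. We claim that ν_y^η is countably complete in V[G_{ε′}] iff its pointwise j_{ε′}-image is countably complete in M_{ε′}.

If the tower is not countably complete, applying j_{ε′} to the ordinals that witness ill-foundedness shows that its image is not either. For the converse, note that by η-completeness every set in j_{ε′}(ν_s^η) contains j_{ε′}(A) for some A ∈ ν_s^η. The pointwise image of a branch through such sets A is a branch through the given sets, and it lies in M_{ε′}. This proves the claim.

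It follows that B\* ∩ V[G_{ε′}] belongs to M_{ε′} and that

B_η = k_{ε′}(B\* ∩ V[G_{ε′}]).

Taking ε′ = ε shows that B_η = k_ε(B) for every η. Given y ∈ ℝ\*, take ε′ with y ∈ V[G_{ε′}], and then take η > ε′. Since k_{ε′} fixes reals, y ∈ k_ε(B) iff y ∈ B\*.

Finally, there are fewer than δ sets of reals in V. So for large η < δ, every η-homogeneously Suslin set is in Hom_{<δ}. For such η we have B_η ∈ j(Hom_{<δ}). ∎

**Proof of Theorem A.** In V, let 𝔗 be the set of δ-tame subsets of P(ℝ). We claim that Γ\* ∈ j(𝔗).

If Γ\* = j(Hom_{<δ}), then Hom_{<δ} is δ-tame, and the claim follows.

Otherwise, by Lemma 11, there is B ∈ j(Hom_{<δ})∖Γ\*. Choose B of least Wadge rank. Since Γ\* is closed under complements and continuous preimages, Wadge's lemma gives

Γ\* = B↓ := { C ≤_W B : B is Wadge reducible neither to C nor to its complement }.

For each B₀ ∈ Hom_{<δ}, Proposition 7 gives j(B₀↓) = (B₀\*)↓ ∈ V(ℝ\*). So every such B₀↓ belongs to 𝔗. By elementarity B↓ ∈ j(𝔗), proving the claim.

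Theorem 10 therefore applies to Γ\* in M, with θ = j(δ) in place of δ. By Lemma 9, N_θ(Γ\*) is the same in M and V[H] and belongs to V(ℝ\*). It satisfies T, and the levels below θ are good in V[H].

Let B be a set of reals in N_θ(Γ\*). Under AD_ℝ + DC every set of reals is Suslin (Martin and Woodin; see [IT, §6]). So B and its complement are projections of trees in V(ℝ\*). By Lemma 4(b), both trees lie in a small extension W. Their projections partition ℝ\*, and V[G] contains W-generic filters through every condition of every poset of size <δ. So the trees witness a <δ-uB set in W, and B ∈ Γ\*. This proves (2) in V[H].

The model L(Ord^ω,Γ\*,ℝ\*) is the same in M and V[H]. By Theorem 10(b) in M, it has the same sets of reals as N_θ(Γ\*). Since AD⁺ and AD_ℝ depend only on the sets of reals, (1) follows.

If V_δ ≺_{Σ₂} V, apply Theorem 10(c) in M and then Lemma 9 at every level. This gives (3).

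By homogeneity of the collapse, these conclusions hold for every generic g in place of H. ∎

**Remark.** In case (3), ω₁ is also supercompact in the model L(Ord^ω,Γ\*,ℝ\*)[μ⃗] of (P3). Under AD_ℝ + DC every set of reals is weakly homogeneously Suslin (Martin and Woodin). It is therefore determined by a countable sequence of measures on ordinals below Θ, and these measures are ordinal definable (Kunen). Hence every nonempty set in that model is a surjective image of some α^ω there. The club ultrafilter on P_{ω₁}(α^ω) pushes forward to the required measure.

**Corollary 12.** Suppose κ is supercompact and there is a proper class of Woodin cardinals. After forcing with Col(ω,<κ), N(Γ^∞) satisfies T and its sets of reals are exactly Γ^∞. In particular, (P1) holds.

*Proof.* A supercompact κ is a WLW with V_κ ≺_{Σ₂} V. By Theorem A(3), it suffices to show that Γ^∞ = Γ\* in V[g].

In each small extension κ remains supercompact, so <κ-uB sets are uB there. Their interpretations in V[g] are uB. Hence Γ\* ⊆ Γ^∞.

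Conversely, a uB set of V[g] has a κ⁺-complete homogeneity system. Its measures are generated by measures of V. The countable sequence of these measures lies in a small extension, where it defines a <κ-uB set whose interpretation is the given set. Hence Γ^∞ ⊆ Γ\*.

The model in (P1) is an inner model of N(Γ^∞) with the same sets of reals, so it satisfies AD⁺. ∎

**Proof of Theorem B.** We use Woodin's Tower Sealing theorem ([La, Theorem 3.4.17]; see also [ST]). Suppose κ is supercompact, there is a proper class of Woodin cardinals, and 2^{2^κ} has been collapsed to be countable. Then in every further set-generic extension W, for every Woodin ε and every W-generic G_ε ⊆ ℚ_{<ε},

j_ε((Γ^∞)^W) = (Γ^∞)^{W[G_ε]}.

Let V now denote any such extension W, and let δ be a WLW in it. Define

Δ = { B\* : B is uB in some small extension contained in V(ℝ\*) }.

This set is definable in (V(ℝ\*),∈,V), so it belongs to V(ℝ\*).

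Every member of j(Γ^∞) has the form k_ε(B) with B ∈ j_ε(Γ^∞) = (Γ^∞)^{V[G_ε]}. By Lemma 11, k_ε(B) = B\*. Conversely, every member of Δ is B\* for some uB set B of some V[G_ε]. Hence

j(Γ^∞) = Δ.

So Γ^∞ is δ-tame. Apply Theorem 10(a) to arbitrarily large δ. It shows that all levels of N(Γ^∞) are good and all its sets of reals are uB. The theory T follows as before. This proves (1).

By elementarity, all levels of N(Δ) are good in M. By Lemma 9, j restricts to an elementary embedding

(N(Γ^∞),∈,𝒞,Γ^∞)^V → (N(Δ),∈,𝒞,Δ)^{V[H]}.

It fixes reals and sends each uB set B to B\*. By homogeneity, the theory of the target with these parameters does not depend on H.

Now let V[h] be a set-generic extension, and take δ above the size of the forcing. The same analysis applies over V[h]. A Col(ω,<δ)-extension of V[h] is also a Col(ω,<δ)-extension of V. Over either ground it has the same Δ and the same interpretations of the uB sets of V.

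The structures of V and V[h] are therefore elementarily equivalent to one and the same structure, with corresponding parameters. This proves (2). ∎
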